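\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cstar}{$\mathrm{C}^*$}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\interior}{int}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Which coronas are countably saturated?}
\author{Claude}
\date{Autonomous unpublished manuscript}

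\begin{abstract}
We determine the locally connected, locally compact Polish spaces $X$ and the \cstar-algebras $A$ for which $C_b(X,A)/C_0(X,A)$ is countably saturated. We also prove that the corona of a simple, $\sigma$-unital, nonunital \cstar-algebra is never countably saturated, and we exhibit an abelian corona that is countably quantifier-free saturated but not countably saturated.
\end{abstract}
\maketitle

\section{Introduction}

Under the Continuum Hypothesis, a countably saturated structure of density character $2^{\aleph_0}$ is determined by its theory and has $2^{\aleph_1}$ automorphisms. It is therefore useful to know which corona algebras are countably saturated. Farah and Hart showed that all coronas of $\sigma$-unital \cstar-algebras are countably degree-1 saturated, while K-theory prevents the Calkin algebra from being countably quantifier-free saturated (\cite{FH}).

For coronas of abelian algebras there is a result in each direction. Farah and Shelah proved that the corona of $C_0(X)$ is countably saturated if $X$ is a locally compact Polish space exhausted by compact sets whose boundaries have bounded finite cardinality (\cite[Theorem~2.5]{FS}). Farah and Vignati proved that quantifier-free saturation fails if a $\sigma$-compact $X$ has a closed subspace $D\times Y$, with $D$ infinite and discrete and $Y$ connected and noncompact (\cite[Theorem~1]{FV}). The recent account \cite[\S4]{Fa26} records the same two results. We show that for locally connected spaces both conditions are exact.

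\begin{thm}\label{T.lc}
For a locally compact, noncompact, locally connected Polish space $X$ the following are equivalent.
\begin{enumerate}
\item\label{lc1} The corona of $C_0(X)$ is countably saturated.
\item\label{lc2} The corona of $C_0(X)$ is countably quantifier-free saturated.
\item\label{lc3} No closed subspace of $X$ is homeomorphic to $\bbN\times[0,\infty)$.
\item\label{lc4} There are compact sets $K_n\subseteq\interior K_{n+1}$ with $X=\bigcup_nK_n$ and $\sup_n|\partial K_n|<\infty$.
\end{enumerate}
\end{thm}

For general spaces we weaken the hypothesis of the Farah--Vignati theorem and give a partial converse. Call a closed, connected, noncompact subset of $X$ a \emph{strand}.

\begin{thm}\label{T.general}
Let $X$ be locally compact, $\sigma$-compact, and noncompact.
\begin{enumerate}
\item\label{g1} If there are $M\in\bbN$ and strands $Y_n$, for $n\geq1$, such that every point lies in $Y_n$ for at most $M$ values of $n$, then the corona of $C_0(X)$ is not countably quantifier-free saturated.
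\item\label{g2} If some finite subset of $\beta X\setminus X$ meets the closure of every strand, then the corona of $C_0(X)$ is countably quantifier-free saturated.
\end{enumerate}
\end{thm}

The case $M=1$ contains \cite[Theorems~1 and~2.1]{FV}. Theorem~\ref{T.general} also shows that local connectedness cannot be removed from Theorem~\ref{T.lc}: without it, \eqref{lc2} does not imply \eqref{lc1} and \eqref{lc3} does not imply \eqref{lc2} (Propositions~\ref{P.qf} and~\ref{P.meet}). The first of these examples answers \cite[Question~6.4]{FV}. We do not obtain a topological characterization of either form of saturation valid for all abelian coronas.

Since $C_0(D\times Y)=C_0(Y,c_0(D))$, the Farah--Vignati theorem can also be read as a statement about one infinite-dimensional algebra of coefficients. We treat all of them. Write
\[
\cQ(X,A)=C_b(X,A)/C_0(X,A).
\]
For unital $A$ this is the corona of $C_0(X,A)$.

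\begin{thm}\label{T.coeff}
Let $X$ be locally compact, $\sigma$-compact, and noncompact, and let $A$ be an infinite-dimensional \cstar-algebra. Then $\cQ(X,A)$ is countably saturated if and only if all connected components of $X$ are compact.
\end{thm}

Taking $X=[0,\infty)$ gives a negative answer to \cite[Question~6.1]{FV}. Quantifiers are needed here, by Proposition~\ref{P.path}. Together, these theorems give a complete classification over locally connected spaces.

\begin{coro}\label{C.all}
Let $X$ be as in Theorem~\ref{T.lc} and let $A$ be a nonzero \cstar-algebra. Then $\cQ(X,A)$ is countably saturated if and only if either all components of $X$ are compact, or $A$ is finite-dimensional and $X$ has no closed copy of $\bbN\times[0,\infty)$.
\end{coro}

The method also applies when there is no underlying space.

\begin{thm}\label{T.simple}
If a $\sigma$-unital \cstar-algebra $A$ has a nonunital primitive quotient, then its corona is not countably quantifier-free saturated. In particular, this holds for every simple, $\sigma$-unital, nonunital $A$.
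\end{thm}

This answers the part of \cite[Question~6.2]{FV} that concerns saturation. It covers the stabilization of $\mathcal O_2$, for which K-theory vanishes.

As in \cite[Theorem~2.2]{FS} and \cite[Theorem~2.1]{FV}, each obstruction comes from infinitely many quantities that cannot pass from $0$ to $1$. Our types require all but finitely many of them to start near $0$, and each of them to tend to $1$. In the noncommutative arguments these quantities are defined by Kazhdan projections of tensor products with finite-dimensional representations. That device goes back to Wassermann (\cite{Wa}), and Manuilov and Thomsen applied it to asymptotic homomorphisms (\cite{MT}). The proof of Theorem~\ref{T.simple} appears to be close in spirit to the recent solution of Kirchberg's embedding problem (\cite{OAI}), but does not depend on it.

Theorem~\ref{T.general}\eqref{g1} is proved in \S\ref{S.strands}, Theorem~\ref{T.lc} in \S\ref{S.lc}, Theorem~\ref{T.simple} in \S\ref{S.simple}, and Theorem~\ref{T.coeff} and Corollary~\ref{C.all} in \S\ref{S.coeff}. The proof of Theorem~\ref{T.general}\eqref{g2} and the limiting examples are in \S\ref{S.limiting}. For types, saturation, and definability see \cite{MTC} and \cite[\S16]{Fa19}.

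\subsection{Notation}
Spaces are Hausdorff. Unless we say otherwise, $X$ is locally compact, $\sigma$-compact, and noncompact, and $(\chi_m)_{m\geq1}$ is a partition of unity on $X$ whose supports are compact and form a locally finite family. We write $\cQ(X)$ for $\cQ(X,\bbC)$, and $\cQ(A)$ for $\cM(A)/A$. The norm in $\cQ(X,A)$ is $\limsup_{t\to\infty}\|f(t)\|$. When a type is written down, its parameters stand for their images in the quotient. Equations between $^*$-polynomials, and inequalities between bounded self-adjoint elements, are quantifier-free conditions.

\section{Strands}\label{S.strands}

\begin{lemma}\label{L.strand}
Let $K\subseteq X$ be compact.
\begin{enumerate}
\item\label{s1} If $Z\subseteq X$ is closed and contains no strand, then $K$ has a compact neighbourhood $L$ with $\partial L\cap Z=\emptyset$.
\item\label{s2} Every strand contains a strand disjoint from $K$.
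\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{s1} The components of $Z$ are compact, and a compact component of a locally compact space is contained in a compact open set. Hence $K\cap Z$ is contained in a compact, relatively open $Z_0\subseteq Z$. Let $L$ be a compact neighbourhood of $K\cup Z_0$ disjoint from the closed set $Z\setminus Z_0$.

\eqref{s2} Let $Y$ be a strand and let $K'$ be a compact neighbourhood of $K$ that meets $Y$. If $Y\setminus\interior K'$ contained no strand, \eqref{s1} would give a compact neighbourhood $L$ of $K'$ with $\partial L\cap Y=\emptyset$. Then $Y\cap L$ would be a nonempty compact open subset of $Y$, which is impossible.
\end{proof}

By \eqref{s2}, the members of any sequence of strands can be shrunk so that every compact set meets only finitely many of them. The case $A=\bbC$ of the next result is Theorem~\ref{T.general}\eqref{g1}. Unlike the proof of \cite[Theorem~2.1]{FV}, ours does not use small connected open neighbourhoods of the strands, which need not exist when $X$ is not locally connected.

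\begin{theorem}\label{T.order}
Suppose that $Y_n$, for $n\geq1$, are strands and that every point of $X$ lies in $Y_n$ for at most $M$ values of $n$. If $A$ is unital and nonzero, then $\cQ(X,A)$ is not countably quantifier-free saturated.
\end{theorem}

\begin{proof}
We may assume that $(Y_n)$ is locally finite. Fix $t_n\in Y_n$. Choose a locally finite partition of unity whose members have compact supports, each meeting at most $M$ of the sets $Y_n$. Let $u_n$ be the sum of the members whose support meets $Y_n$. Then $u_n=1$ on $Y_n$, and the sum $\sum_nu_n$ is locally finite and bounded by $M$. Choose continuous $g_n\colon X\to[0,1]$ that vanishes at $t_1,\dots,t_n$ and equals $1$ off a compact set. Put
\[
\theta_0=0,\qquad \theta_k=\sum_{n\leq k}u_n,\qquad p=\sum_ng_nu_n.
\]
For each $k$ we have $\theta_k\leq p$ off a compact set. On the other hand, $p(t_n)\leq\theta_{n-1}(t_n)$ for every $n$.

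For $t\in X$ and $s\in[0,M]$ let
\[
G(t,s)=\sum_n\max\bigl(0,\min(s-\theta_{n-1}(t),\ \theta_n(t)-s)\bigr).
\]
This function is bounded and continuous. For fixed $t$ the summands are supported on intervals with disjoint interiors, so $G$ is $1$-Lipschitz in $s$. Moreover,
\[
G(t,\theta_k(t))=0\ \text{ for all }t,\qquad G\bigl(t,\theta_{n-1}(t)+\tfrac12\bigr)=\tfrac12\ \text{ for }t\in Y_n.
\]
A Bernstein polynomial of $G(t,\cdot)$ of large enough degree gives a polynomial $R$ in $s$, with coefficients in $C_b(X)$, such that $|R-G|\leq\frac18$ on $X\times[0,M]$. Consider the type
\[
\|R(x)\|\leq\tfrac18,\qquad \theta_k\leq x\leq p\quad(k\geq0).
\]
Each finite subset is realized by $\theta_k$ for large $k$.

Suppose that the type is realized, and lift a realization to $x\in C_b(X,A)$ with $0\leq x\leq M$. The number $f(t)=\|x(t)\|$ belongs to the spectrum of $x(t)$. Therefore $G(t,f(t))<\frac12$ and $f(t)<p(t)+\frac12$ for all $t$ outside some compact $K$. Take $n$ with $Y_n\cap K=\emptyset$. The continuous function $f-\theta_{n-1}$ omits the value $\frac12$ on $Y_n$, and it is smaller than $\frac12$ at $t_n$. But $x\geq\theta_n$ in the quotient, so this function exceeds $\frac12$ at all points of $Y_n$ outside a compact set. This contradicts the connectedness of $Y_n$.
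\end{proof}

\section{Locally connected spaces}\label{S.lc}

We use two classical theorems. The first is the $n$-arc theorem of Menger and N\"obeling (\cite[Chapter~VI]{Me}, \cite{No}; see also \cite{Wh}). It states that if a point $p$ of a locally connected metrizable continuum does not have arbitrarily small open neighbourhoods with fewer than $n$ boundary points, then $p$ is an endpoint of $n$ arcs that are otherwise pairwise disjoint. The second is Halin's theorem (\cite{Ha}, \cite[Theorem~8.2.5]{Di}). It states that a graph with $n$ disjoint one-way infinite paths for every $n$ has infinitely many disjoint such paths.

In this section $X$ is as in Theorem~\ref{T.lc}, so its connected open subsets are arcwise connected. A \emph{finite graph} in $X$ is a subspace homeomorphic to a finite simplicial complex of dimension at most one.

\begin{lemma}\label{L.graph}
Let $G\subseteq X$ be a finite graph, let $V\subseteq X$ be open and connected, and let $p,q\in V$. There is a finite graph $G'$ with $G\subseteq G'\subseteq G\cup V$ such that a path in $G'\cap V$ joins $p$ to $q$.
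\end{lemma}

\begin{proof}
We may assume that $p\neq q$ and that both lie in $G$. Let $\gamma\colon[0,1]\to V$ be an arc from $p$ to $q$. The components of $G\cap V$ are path-connected and open in $G$. Hence $\gamma$ meets only finitely many of them, and it meets each in a compact set.

Let $C$ be the component of $p$. If $q\notin C$, let $s$ be the last time at which $\gamma$ is in $C$, and let $s'$ be the first later time at which $\gamma$ is in $G$. Add $\gamma([s,s'])$ as a new edge, and repeat with the component of $\gamma(s')$. After finitely many steps we reach the component of $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.lc}]
That \eqref{lc4} implies \eqref{lc1} is \cite[Theorem~2.5]{FS}. Clearly \eqref{lc1} implies \eqref{lc2}, and \eqref{lc2} implies \eqref{lc3} by Theorem~\ref{T.order}. We assume that \eqref{lc4} fails and show that \eqref{lc3} fails.

The components of $X$ are open, and there are countably many. Compact components can be added to an exhaustion without changing any boundary. We may therefore discard them and assume that every component is noncompact. The one-point compactification $X^+$ is then a metrizable continuum. It is locally connected, because a continuum cannot fail to be connected im kleinen at exactly one point (\cite[5.13]{Na}).

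Since \eqref{lc4} fails, the $n$-arc theorem applies at $\infty$ for every $n$. Thus $X$ has pairwise disjoint closed copies $R_{n,1},\dots,R_{n,n}$ of $[0,\infty)$. After removing initial segments, the family of all $R_{n,i}$ is locally finite. For each $n$ choose pairwise disjoint open sets $U_{n,i}\supseteq R_{n,i}$, for $i\leq n$. Fix a compatible metric on $X$ whose closed balls are compact. Cut each $R_{n,i}$ into the arcs $J$ corresponding to the intervals $[l,l+1]$. For such an arc, let $V_J$ be the component containing $J$ of the intersection of $U_{n,i}$ with the open $1$-neighbourhood of $J$. The sets $V_J$ are open and connected, and they form a countable, locally finite family.

Apply Lemma~\ref{L.graph} successively to each $V_J$ and the endpoints of $J$, and let $G$ be the union of the resulting finite graphs. Only finitely many steps affect any given compact set. Hence $G$ is closed in $X$ and is homeomorphic to a locally finite graph. Each $G\cap U_{n,i}$ contains the range of a proper map $[0,\infty)\to G$, and so by K\"onig's lemma it contains a one-way infinite path of $G$. Therefore $G$ has $n$ disjoint such paths for every $n$. By Halin's theorem it has infinitely many. Their union is a closed copy of $\bbN\times[0,\infty)$.
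\end{proof}

\section{Coronas of simple algebras}\label{S.simple}

The group $\Gamma=\mathrm{SL}_3(\bbZ)$ has property (T) (\cite[Chapter~1]{BHV}). Thus there are a finite set $F\subseteq\Gamma$ containing $1$ and a constant $\kappa$ such that, for every unitary representation $U$ of $\Gamma$ and every vector $\eta$,
\begin{equation}\label{Eq.T}
\|\eta-P\eta\|\leq\kappa\max_{g\in F}\|U(g)\eta-\eta\|,
\end{equation}
where $P$ is the projection onto the invariant vectors.

Let $\ell_m$ be the $m$-th prime. The action of $\Gamma$ on the projective plane over the field with $\ell_m$ elements is doubly transitive. The functions of sum zero therefore carry an irreducible unitary representation $\tau_m$ of dimension $d_m=\ell_m^2+\ell_m$, which we realize on $\bbC^{d_m}$. These representations are nontrivial and pairwise inequivalent. By Chebyshev's estimates there is a constant $C$ such that $d_m<d_{2m}\leq C^2d_m$ for all $m$.

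Fix a \cstar-algebra $A$ and an irreducible representation $\pi\colon A\to\cB(H)$. For a positive contraction $a\in A$, let $A_a$ be the hereditary subalgebra $\{b\in A\mid ab=ba=b\}$. Call $a$ \emph{flat} if $A_a\not\subseteq\ker\pi$. Every hereditary subalgebra not contained in $\ker\pi$ has a flat element: take $b\geq0$ in it with $\|\pi(b)\|=1$ and apply the function $s\mapsto\min(1,2s)$. The following is a variant of a construction of Glimm (\cite{Gl}).

\begin{lemma}\label{L.Glimm}
Let $f_1,\dots,f_d\in A\setminus\ker\pi$ be positive and pairwise orthogonal, and let $D\not\subseteq\ker\pi$ be a hereditary subalgebra. There are a flat $a\in D$ and $s_i\in\overline{f_iA}$ such that $s_i^*s_j=\delta_{ij}a$.
\end{lemma}

\begin{proof}
Put $D_0=D$. Since $\pi(A)$ is prime, we can recursively choose $r_i\in f_iAD_{i-1}$ outside $\ker\pi$ and set $D_i=\overline{r_i^*Ar_i}\subseteq D_{i-1}$. Take a flat $a\in D_d$. If $r_i=\nu_i|r_i|$ is the polar decomposition in $A^{**}$, then $s_i=\nu_ia^{1/2}$ belongs to $\overline{r_iA}$, and these elements are as required.
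\end{proof}

A \emph{frame} is a family $s_{m,i}\in A$, for $m\geq1$ and $1\leq i\leq d_m$, such that $a_m=s_{m,i}^*s_{m,i}$ is flat and independent of $i$, and $s_{m,i}^*s_{m',j}=0$ whenever $(m,i)\neq(m',j)$. Given a frame, put
\[
\sigma_m(g)=\sum_{i,j}\tau_m(g)_{ij}\,s_{m,i}s_{m,j}^*\quad(g\in\Gamma),\qquad
\Delta_m(b)=\sum_is_{m,i}bs_{m,i}^*\quad(b\in A_{a_m}).
\]
Each $\sigma_m(g)$ is a contraction, $\Delta_m$ is a $^*$-homomorphism, and
\begin{equation}\label{Eq.frame}
\Delta_m(b)s_{m,i}=s_{m,i}b,\qquad \sigma_m(1)\Delta_m(b)=\Delta_m(b),\qquad[\sigma_m(g),\Delta_m(b)]=0.
\end{equation}

In computations on $H$ we omit $\pi$. Let $(e_i)$ be the standard basis of $\ell_2$, and identify $\bbC^d$ with the span of $e_1,\dots,e_d$. An operator $T$ on $H$ also acts on $H\otimes\ell_2$, as $T\otimes1$.

Let $E_m$ be the projection onto the closed span of the spaces $s_{m,i}H$, for $i\leq d_m$. The map $s_{m,i}\xi\mapsto e_i\otimes a_m^{1/2}\xi$ identifies $E_mH$ with $\bbC^{d_m}\otimes\overline{a_mH}$, and it identifies $\sigma_m(g)$ with $\tau_m(g)\otimes a_m$. Let $u$ be the unitary representation of $\Gamma$ on $H$ that is $\tau_m\otimes1$ on each $E_mH$ and trivial on the orthogonal complement of these spaces. Let $U_m=u\otimes\overline{\tau_m}$, acting on $H\otimes\bbC^{d_m}$, and let $P_m$ be the projection onto its invariant vectors. By Schur's lemma, the vectors
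\[
\zeta_m(\xi)=d_m^{-1/2}\sum_{i\leq d_m}s_{m,i}\xi\otimes e_i\qquad(\xi\in H)
\]
are dense in the range of $P_m$. In particular $E_mP_m=P_m$. Note that $\|\zeta_m(\xi)\|=\|a_m^{1/2}\xi\|$.

Property (T) makes the constant in the next lemma independent of $m$.

\begin{lemma}\label{L.key}
Given $\lambda_m\in[0,1]$, let $\sigma(g)=\sum_m\lambda_m\sigma_m(g)\in\cB(H)$ and $h=\sigma(1)$. Then $\sigma(g)=u(g)h=hu(g)$, and for all $y\in\cB(H)$ and all $m$,
\[
\|(1-P_m)yP_m\|\leq\kappa\max_{g\in F}\bigl(\|(y-hy)E_m\|+\|[\sigma(g),y]E_m\|+\|(yh-y)E_m\|\bigr).
\]
\end{lemma}

\begin{proof}
The first assertion follows from the description of $E_mH$. It gives
\[
[u(g),y]=u(g)(y-hy)+[\sigma(g),y]+(yh-y)u(g).
\]
Also, $(U_m(g)-1)yP_m=([u(g),y]E_m\otimes\overline{\tau_m(g)})P_m$. Since $u(g)$ commutes with $E_m$, the estimate follows from \eqref{Eq.T}.
\end{proof}

In the following proof the sequences $n,2n,4n,\dots$, for odd $n$, take the place of strands.

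\begin{proof}[Proof of Theorem~\ref{T.simple}]
Choose $\pi$ so that $\pi(A)$ is nonunital, and let $b_0\in A$ be strictly positive. Then $0$ is an accumulation point of the spectrum of $\pi(b_0)$. We can therefore find nonnegative continuous functions $f_{m,i}$, for $m\geq1$ and $i\leq d_m$, with pairwise disjoint supports, such that $\supp f_{m,i}\subseteq(0,1/m]$ and $f_{m,i}(b_0)\notin\ker\pi$. Repeated use of Lemma~\ref{L.Glimm} gives a frame with
\[
s_{m,i}\in\overline{f_{m,i}(b_0)A},\qquad a_ma_{m'}=a_{m'}\quad(m<m').
\]
Since $\|b_0E_m\|\leq1/m$, we have
\begin{equation}\label{Eq.small}
\lim_m\|bE_m\|=0\qquad\text{for all }b\in A.
\end{equation}
The partial sums of the following series are contractions, by orthogonality. Their tails become small after multiplication by $b_0$ on either side. Hence they converge strictly in $\cM(A)$:
\begin{align*}
\sigma(g)&=\sum_m\sigma_m(g), & h_0&=\sum_{m\text{ odd}}\sigma_m(1),\\
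v&=\sum_m\sum_{i\leq d_m}s_{m,i}s_{2m,i}^*, & r_n&=\sum_{m\in\{n,2n,4n,\dots\}}\Delta_m(a_{m+2})\quad(n\text{ odd}).
\end{align*}
Put $h=\sigma(1)$. Consider the type of a positive contraction $y\in\cQ(A)$ with the conditions
\[
hy=y,\quad[\sigma(g),y]=0\ \ (g\in F),\quad yvy=vy,\quad yh_0=0,\quad yr_n=r_n\ \ (n\text{ odd}).
\]

To see that it is consistent, let $y_m=\Delta_m(a_{m+1})$. We have $vy_m=0$ for odd $m$, and
\[
vy_{2m}=\sum_{i\leq d_m}s_{m,i}a_{2m+1}s_{2m,i}^*=y_mvy_{2m}.
\]
Let $y$ be the sum of those $y_m$ for which the odd part of $m$ is at most $k$. By this computation and \eqref{Eq.frame}, the first three conditions hold in $\cM(A)$, as does $yr_n=r_n$ for $n\leq k$. The product $yh_0$ is a finite sum and so belongs to $A$.

Now suppose that the type is realized, and lift a realization to a positive contraction $y\in\cM(A)$. Extend $\pi$ to $\cM(A)$ and put $\beta_m=\|yP_m\|$. Below, $o(1)$ denotes a number or vector that tends to $0$ as $m\to\infty$, uniformly in the other choices made.

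For odd $m$ we have $hE_m=h_0E_m$, so \eqref{Eq.small} gives
\begin{equation}\label{Eq.start}
\beta_m\leq\|(y-yh)E_m\|+\|yh_0E_m\|=o(1)\qquad(m\text{ odd}).
\end{equation}
Next fix an odd $n$ and let $m=2^jn$. Since $a_{m+2}$ is flat, it fixes a unit vector $\xi$. Then $\zeta_m(\xi)$ is a unit vector fixed by $r_n$. Applying \eqref{Eq.small} to $yr_n-r_n$, we get
\begin{equation}\label{Eq.end}
\lim_j\beta_{2^jn}=1\qquad\text{for each odd }n.
\end{equation}

\begin{claim}
For all large enough $m$, if $\beta_{2m}>\frac12$ then $\beta_m>\frac12$.
\end{claim}

\begin{proof}
We have $v\zeta_{2m}(\xi)=(d_m/d_{2m})^{1/2}\zeta_m(a_{2m}\xi)$ and
\[
\|\zeta_m(a_{2m}\xi)\|=\|a_{2m}\xi\|\geq\|a_{2m}^{3/2}\xi\|=\|h\zeta_{2m}(\xi)\|.
\]
Thus, for $\eta$ in the range of $P_{2m}$, the vector $v\eta$ is in the range of $P_m$ and $\|v\eta\|\geq\|h\eta\|/C$.

Take a unit vector $\zeta=P_{2m}\zeta$ with $\|y\zeta\|>\frac12$, and let $\eta=P_{2m}y\zeta$. By Lemma~\ref{L.key} and \eqref{Eq.small}, $\eta=y\zeta+o(1)$. Since $hy-y$ and $yvy-vy$ belong to $A$, it follows that $h\eta=\eta+o(1)$ and $yv\eta=v\eta+o(1)$. The first of these gives $\|v\eta\|\geq1/(2C)-o(1)$. The second then gives $\beta_m\geq1-o(1)$.
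\end{proof}

By the Claim and \eqref{Eq.end}, $\beta_n>\frac12$ for all large odd $n$. This contradicts \eqref{Eq.start}.
\end{proof}

\section{Infinite-dimensional coefficients}\label{S.coeff}

Until the proof of Theorem~\ref{T.coeff} we assume that $X$ contains a strand. Using Lemma~\ref{L.strand}, fix a locally finite sequence of strands $Y_n$, not necessarily disjoint, and points $t_n\in Y_n$.

\begin{lemma}\label{L.ideals}
Let $I_t$, for $t\in X$, be closed ideals of $A$. Let $p,p_1,p_2,\dots$ be positive contractions in $C_b(X,A)$. Suppose that, whenever $k\leq l$, the values at $t$ of $p_lp_k-p_k$ and of $pp_k-p_k$ belong to $I_t$ for all $t$ outside a compact set. If $\cQ(X,A)$ is countably quantifier-free saturated, then there is a positive contraction $x\in C_b(X,A)$ such that $\lim_{t\to\infty}\|f(t)+I_t\|=0$ for each $f$ among
\[
x^2-x,\qquad px-x,\qquad xp_k-p_k\quad(k\geq1).
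\]
\end{lemma}

\begin{proof}
Let $J$ be the ideal of all $f\in C_b(X,A)$ with $f(t)\in I_t$ for every $t$. Each of the countably many functions in the hypothesis agrees off a compact set with an element of $J$. List these elements as $f_j$. Choose positive contractions $w_m\in J$ with $\|f_j-w_mf_j\|<1/m$ for $j\leq m$. Then $w=\sum_m\chi_mw_m$ belongs to $J$, and $f_j-wf_j\in C_0(X,A)$ for every $j$.

Consider the type of a positive contraction $x$ saying that $f=wf$ for each expression $f$ in the conclusion. Its finite subsets are realized by $p_l$ for large $l$. Any positive contractive lift of a realization is as required.
\end{proof}

\begin{proposition}\label{P.typeI}
The algebra $\cQ(X,A)$ is not countably quantifier-free saturated in either of the following cases.
\begin{enumerate}
\item\label{I1} $A$ has pairwise inequivalent finite-dimensional irreducible representations $\pi_n$, for $n\geq1$.
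\item\label{I2} $A$ has an infinite-dimensional irreducible representation $\pi$ whose range contains the compact operators.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that it is countably quantifier-free saturated.

\eqref{I1} Given continuous functions $g_n\colon X\to[0,1]$, there is a positive contraction $g\in C_b(X,A)$ with $\pi_n(g(t))=g_n(t)1$ whenever $t\in Y_n$. Indeed, choose $N_m$ so that $\supp\chi_m$ misses $Y_n$ for $n>N_m$. Choose orthogonal positive contractions $b_{m,n}\in A$, for $n\leq N_m$, with $\pi_{n'}(b_{m,n})=\delta_{nn'}1$ for $n'\leq N_m$. Then take $g=\sum_m\chi_m\sum_{n\leq N_m}g_nb_{m,n}$.

Obtain $p_k$ in this way from $g_n=1$ for $n\leq k$ and $g_n=0$ for $n>k$. Obtain $p$ from functions $g_n$ that vanish at $t_n$ and equal $1$ off a compact set. Let $I_t=\bigcap\{\ker\pi_n\mid t\in Y_n\}$, the empty intersection being $A$, and take $x$ from Lemma~\ref{L.ideals}. For large $n$, the function $t\mapsto\|\pi_n(x(t))\|$ omits $\frac12$ on $Y_n$, is smaller than $\frac12$ at $t_n$, and tends to $1$ along $Y_n$. This is impossible.

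\eqref{I2} Let $I_t=\ker\pi$. Let $p_k\in A$ be positive contractions such that $(\pi(p_k))$ is an increasing sequence of projections, the $k$-th of rank $k$. Put $p=\sum_m\chi_mp_m$, and take $x$ from Lemma~\ref{L.ideals}. Each $\pi(p(t))$ has finite rank. Hence, off a compact set, $\pi(x(t))$ has essential norm less than $\frac12$ and does not have $\frac12$ in its spectrum. There the spectral projection of $\pi(x(t))$ for $(\frac12,1]$ has finite rank and is norm-continuous in $t$. Its rank is thus constant on $Y_n$ for large $n$. But the conditions on $xp_k-p_k$ force the rank to tend to infinity with $t$.
\end{proof}

In the remaining case there may be no projections in any quotient of $A$. We use a condition with two quantifiers in place of $x^2=x$.

\begin{proposition}\label{P.nontypeI}
If $A$ has an irreducible representation $\pi$ whose range contains no nonzero compact operator, then $\cQ(X,A)$ is not countably saturated.
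\end{proposition}

\begin{proof}
We use the notation of \S\ref{S.simple}. If a hereditary subalgebra $D$ is not contained in $\ker\pi$, then $\pi(D)$ acts irreducibly on an infinite-dimensional space, and so it has a positive element with infinite spectrum. Thus $D$ contains infinitely many orthogonal positive elements outside $\ker\pi$. In particular, Lemma~\ref{L.Glimm} provides a frame $(s_{m,i})$.

Choose flat elements $b_m'\in A_{a_m}$ and $b_m\in A_{b_m'}$. Apply Lemma~\ref{L.Glimm} recursively, with orthogonal elements taken from $A_{b_m}$, to find flat elements $c_m$ and elements $z_{m,l}$, for $l\leq d_m$, such that
\[
b_mz_{m,l}=z_{m,l},\qquad z_{m,l}^*z_{m,l'}=\delta_{ll'}c_m,\qquad c_mc_{m+1}=c_{m+1}.
\]
Choose continuous $\lambda_m\colon X\to[0,1]$, whose supports form a locally finite family, such that $\lambda_m(t_m)=0$ and $\lambda_m=1$ off a compact set. In $C_b(X,A)$ put
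\[
\sigma(g)=\sum_m\lambda_m\sigma_m(g),\qquad h=\sigma(1),\qquad c=\sum_m\chi_mc_m.
\]
For every $t$, the operator $\pi(c(t))$ is the identity on $\pi(c_m)H$ for large $m$, and this space is infinite-dimensional. In $\cQ(X,A)$ we have $cc_m=c$ for all $m$.

Consider the type of two positive contractions $y,y'$ with the conditions
\begin{gather}
hy'=y',\qquad y'y=y,\qquad[\sigma(g),y]=0\quad(g\in F),\label{Eq.c1}\\
\sup_{\|w\|\leq1}\ \inf_{\|v\|\leq1}\ \max_{g\in F}\bigl\|(yv)^*\sigma(g)yv-(y'wc)^*\sigma(g)y'wc\bigr\|=0,\label{Eq.c2}\\
ys_{m,i}z_{m,1}=s_{m,i}z_{m,1}\qquad(m\geq1,\ i\leq d_m).\label{Eq.c3}
\end{gather}

We first check consistency, computing in $\cQ(X,A)$. Let $y=\sum_{m\leq k}\Delta_m(b_m)$ and $y'=\sum_{m\leq k}\Delta_m(b_m')$. By \eqref{Eq.frame}, these satisfy \eqref{Eq.c1}, and they satisfy \eqref{Eq.c3} for $m\leq k$. Given a contraction $w$, put $W=y'wc$. For $m\leq k$ the matrix $G^m=(W^*s_{m,i}s_{m,j}^*W)_{i,j}$ is positive. The element $c_m$ acts as a unit on its entries, and hence on the entries of its square root $R^m$. Let
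\[
v=\sum_{m\leq k}\ \sum_{j,l\leq d_m}s_{m,j}z_{m,l}R^m_{lj}.
\]
Then $yv=hv=v$ and $v^*s_{m,i}s_{m,j}^*v=\sum_l(R^m_{li})^*c_mR^m_{lj}=G^m_{ij}$. It follows that
\[
v^*\sigma(g)v=\sum_{m\leq k}\sum_{i,j}\tau_m(g)_{ij}G^m_{ij}=W^*\sigma(g)W.
\]
Taking $g=1$ shows that $\|v\|\leq1$. Thus \eqref{Eq.c2} holds.

Suppose that the type is realized, and lift a realization to positive contractions $y,y'\in C_b(X,A)$. By \eqref{Eq.c1}, both $hy-y$ and $yh-y$ vanish at infinity. The expression in \eqref{Eq.c2}, evaluated in $A$ at the values of $y,y',\sigma(g),c$ at $t$, also tends to $0$ as $t\to\infty$. Otherwise there would be contractions witnessing a positive lower bound along a sequence of points tending to infinity. Joining them by bump functions with disjoint, locally finite supports would give a contraction $w\in C_b(X,A)$ that violates \eqref{Eq.c2}.

The functions $\beta_m(t)=\|y(t)P_m\|$ are continuous. Since $h(t_m)E_m=0$, we have $\beta_m(t_m)\to0$ as $m\to\infty$. For fixed $m$, applying \eqref{Eq.c3} to a nonzero vector $\zeta_m(z_{m,1}\xi)$ shows that $\beta_m(t)\to1$ as $t\to\infty$. For large $m$, these two facts and the next claim contradict the connectedness of $Y_m$.

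\begin{claim}
There is a compact set outside which no $\beta_m$ takes the value $\frac12$.
\end{claim}

To prove the claim, suppose that $\beta_m(t)=\frac12$. We evaluate all functions at $t$, and $o(1)$ now refers to $t\to\infty$, uniformly in $m$. Take a unit vector $\zeta=P_m\zeta$ with $\|y\zeta\|>\frac13$. By Lemma~\ref{L.key}, $P_my\zeta=y\zeta+o(1)$. Normalizing $P_my\zeta$ gives a $U_m$-invariant unit vector $\eta$ such that
\[
y'\eta=\eta+o(1),\qquad h\eta=\eta+o(1).
\]
The vector $\eta$ lies in $H_0\otimes\bbC^{d_m}$ for some finite-dimensional $H_0\subseteq H$. Hence there are a unit vector $\eta_0\in H\otimes\bbC^{d_m}$ fixed by $c$ and a partial isometry on $H$ taking $\eta_0$ to $\eta$. By Kaplansky's density theorem, some contraction $w\in A$ satisfies $y'wc\eta_0=\eta+o(1)$.

Choose a contraction $v\in A$ for this $w$ by the pointwise form of \eqref{Eq.c2}, and put $\eta_1=yv\eta_0$. Then $\|\eta_1\|\leq1$ and $h\eta_1=\eta_1+o(1)$. Since $U_m(g)h=\sigma(g)\otimes\overline{\tau_m(g)}$, for $g\in F$ we get
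\begin{align*}
\langle U_m(g)\eta_1,\eta_1\rangle
&=\bigl\langle(\sigma(g)\otimes\overline{\tau_m(g)})\eta_1,\eta_1\bigr\rangle+o(1)\\
&=\bigl\langle(\sigma(g)\otimes\overline{\tau_m(g)})\eta,\eta\bigr\rangle+o(1)=1+o(1).
\end{align*}
Therefore $\|\eta_1\|=1-o(1)$ and $U_m(g)\eta_1=\eta_1+o(1)$. By \eqref{Eq.T},
\[
\tfrac12=\|P_my\|\geq\|P_m\eta_1\|=1-o(1).
\]
This confines $t$ to a compact set independent of $m$, proving the claim and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.coeff}]
If all components are compact, then by Lemma~\ref{L.strand} the space $X$ is a disjoint union of compact open sets $X_n$. As observed in \cite[Proposition~2.1]{FS}, $\cQ(X,A)$ is then the reduced product $\prod_nC(X_n,A)/\bigoplus_nC(X_n,A)$, and every such reduced product is countably saturated (\cite[Theorem~1.5]{FS}).

Otherwise $X$ contains a strand. If all irreducible representations of $A$ are finite-dimensional, then there are infinitely many inequivalent ones, and Proposition~\ref{P.typeI}\eqref{I1} applies. If some irreducible representation is infinite-dimensional, its range contains either all compact operators or no nonzero one. Accordingly, Proposition~\ref{P.typeI}\eqref{I2} or Proposition~\ref{P.nontypeI} applies.
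\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.all}]
By Theorem~\ref{T.coeff} we may assume that $A$ is finite-dimensional. If $X$ has a closed copy of $\bbN\times[0,\infty)$, then saturation fails by Theorem~\ref{T.order}. If it does not, then $\cQ(X)$ is countably saturated by Theorem~\ref{T.lc}. So is $\cQ(X,A)\cong\cQ(X)\otimes A$, which is interpretable in $\cQ(X)$ by means of matrix entries (see \cite[\S6]{FV}).
\end{proof}

\section{Quantifier-free saturation and limiting examples}\label{S.limiting}

We realize quantifier-free types by joining approximate realizations that almost agree on a suitable set, as in \cite{FS}. Tuples carry the maximum norm.

\begin{lemma}\label{L.glue}
Let $S$ be a finite set of characters of $\cQ(X,A)$. Suppose that for every finite set $\mathcal P$ of $^*$-polynomials over $C_b(X,A)$ and every $\delta>0$ there is $\e>0$ with the following property. Whenever $K\subseteq X$ is compact and $x,x'$ are tuples of contractions in $C_b(X,A)$ with $|\omega(x-x')|<\e$ for all $\omega\in S$, there is a tuple of contractions $w$, equal to $x$ on $K$ and to $x'$ off a compact set, such that
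\[
\|P(w)(t)\|\leq\max(\|P(x)(t)\|,\|P(x')(t)\|)+\delta\qquad(P\in\mathcal P,\ t\in X).
\]
Then $\cQ(X,A)$ is countably quantifier-free saturated.
\end{lemma}

\begin{proof}
Fix a countable consistent quantifier-free type, with variables in the unit ball. Its formulas are continuous functions of the norms of countably many $^*$-polynomials $P_j$. Lift their coefficients, and lift better and better approximate realizations to tuples of contractions $x^k$. Pass to a subsequence along which $\omega(x^k)$ converges for $\omega\in S$ and the quotient norm of each $P_j(x^k)$ converges, say to $r_j$. It suffices to find $x$ such that $P_j(x)$ has quotient norm $r_j$ for every $j$.

After passing to a further subsequence, the quotient norm of $P_j(x^k)$ differs from $r_j$ by less than $1/k$ for $j\leq k$, and the hypothesis applies to $x^k,x^{k+1}$ with $\mathcal P=\{P_1,\dots,P_k\}$ and $\delta=1/k$. Recursively choose compact sets $K_k\subseteq L_k\subseteq\interior K_{k+1}$ that cover $X$, and tuples $w^k$, so that for all $j\leq k$:
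\begin{enumerate}
\item both $\|P_j(x^k)(t)\|$ and $\|P_j(x^{k+1})(t)\|$ are less than $r_j+1/k$ for $t\notin K_k$;
\item $w^k$ is given by the hypothesis for $x^k$, $x^{k+1}$, and $K_k$, and $w^k=x^{k+1}$ off $L_k$;
\item $\|P_j(x^{k+1})(t)\|>r_j-1/k$ for some $t\in K_{k+1}\setminus L_k$.
\end{enumerate}
Let $x=w^1$ on $K_2$, and $x=w^k$ on $K_{k+1}\setminus K_k$ for $k\geq2$. For $k\geq2$ we then have $x=w^k$ on the open set $(\interior K_{k+1})\setminus L_{k-1}$, so $x$ is continuous. For $j\leq k$, the supremum of $\|P_j(x)(t)\|$ over $K_{k+1}\setminus K_k$ is within $2/k$ of $r_j$, as required.

The same proof handles countably many variables: at stage $k$, those absent from $P_1,\dots,P_k$ are joined by convex combinations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.general}\eqref{g2}]
Let $S$ be the given finite set, viewed as a set of characters of $\cQ(X)$. Given $\mathcal P$ and $\delta$, choose $\e$ so that changing the variables by less than $\e$ at a point changes each $P\in\mathcal P$ by at most $\delta$ there. Let $x,x'$, and $K$ be as in Lemma~\ref{L.glue}.

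The closure in $\beta X$ of $Z=\{t\mid|x(t)-x'(t)|\geq\e\}$ misses $S$, so $Z$ contains no strand. Take $L$ as in Lemma~\ref{L.strand}\eqref{s1}. Choose a continuous $f\colon X\to[0,1]$ equal to $1$ on $K\cup(Z\cap L)$ and to $0$ off $L$, and let $w=fx+(1-f)x'$. At each point of $Z$ the tuple $w$ agrees with $x$ or with $x'$, and elsewhere it is within $\e$ of $x$. Thus Lemma~\ref{L.glue} applies.
\end{proof}

A nonabelian algebra separating the two notions of saturation was given in \cite[Proposition~6.3]{FV}. Here is an abelian one.

\begin{proposition}\label{P.qf}
There is a closed one-dimensional $X\subseteq\bbR^3$ such that $\cQ(X)$ is countably quantifier-free saturated but not countably saturated.
\end{proposition}

\begin{proof}
For $n\geq1$ and $t\geq n+\frac12$ let $\gamma_n(t)=(t,n^{-1}\sin\pi t)$. Two of these curves meet only at points $(j,0)$ with $j$ an integer. Let $(n_k,j_k)_{k\geq1}$ list every pair of integers $1\leq n<j$ infinitely often, and put
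\[
J_k=\gamma_{n_k}\bigl([j_k-\tfrac14,j_k+\tfrac14]\bigr)\times\{1/k\},\qquad
X=\bigcup_n\Bigl(\gamma_n\bigl([n+\tfrac12,\infty)\bigr)\times\{0\}\Bigr)\cup\bigcup_kJ_k.
\]
The set $X$ is closed, the first coordinate $t$ is a proper function on it, and each arc $J_k$ is compact and open in $X$. A strand misses all these arcs, so it contains $(j,0,0)$ for all large integers $j$. Any cluster point of this sequence in $\beta X$ therefore lies in the closure of every strand. By Theorem~\ref{T.general}\eqref{g2}, $\cQ(X)$ is countably quantifier-free saturated.

Choose continuous, $1$-periodic, $[0,1]$-valued functions $e$ and $r$ of $t$ such that $e(0)=0$, $e=1$ on $[\frac18,\frac78]$, $r(\frac14)=1$, and $\supp r\subseteq[\frac18,\frac38]+\bbZ$. Let $l(t)=r(-t)$. At a point of $X$ whose first two coordinates are $\gamma_n(t)$, define
\[
p=e(t)\min(1,t-n-\tfrac12),\qquad
\theta_m=\begin{cases}e(t)&\text{if }n\leq m,\\0&\text{if }n>m.\end{cases}
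\]
These functions are well defined and continuous, because $e$ vanishes at the integers. The projections form a definable set, so we may consider the type with the conditions $x(e-x)=0$, $\theta_m\leq x\leq p$ for all $m$, and
\begin{equation}\label{Eq.arcs}
\sup_{y\text{ projection}}\bigl(\|y\|-\max(\|lxy\|,\|r(1-x)y\|)\bigr)=0.
\end{equation}

A nonzero projection of $\cQ(X)$ lifts to a function that is $\{0,1\}$-valued off a compact set. By continuity, this function equals $1$ on arcs $J_k$ with $j_k$ arbitrarily large. On each arc, either $l\theta_m=1$ at the left endpoint or $r(1-\theta_m)=1$ at the right endpoint. Thus every $\theta_m$ satisfies \eqref{Eq.arcs}, and the type is consistent.

Suppose that $x\colon X\to[0,1]$ lifts a realization, and let $n$ be large. For $j\geq n$, consider the part of the $n$-th curve at height $0$ on which $t\in[j+\frac18,j+\frac78]$. On it, either $x<\frac14$ throughout or $x>\frac34$ throughout. The first alternative holds for $j=n$, because $p$ vanishes at the initial point of the curve. The second holds for all large $j$, because $x\geq\theta_n$ in the quotient. Hence, for some $j>n$, the first holds for $j-1$ and the second for $j$.

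By continuity, there is an arc $J_{k(n)}$ above $\gamma_n([j-\frac14,j+\frac14])$ on which $lx<\frac14$ and $r(1-x)<\frac14$. The arcs $J_{k(n)}$ tend to infinity, so their union is clopen and noncompact. Its characteristic function contradicts \eqref{Eq.arcs}.
\end{proof}

The next example shows that Theorem~\ref{T.general}\eqref{g1} applies to spaces not covered by \cite[Theorem~2.1]{FV}. A space covered neither by that theorem nor by \cite[Theorem~2.5]{FS}, due to Hoehn, is mentioned in \cite[\S3]{FV}.

\begin{proposition}\label{P.meet}
There is a connected, locally compact Polish space $X$ in which any two strands intersect, and such that $\cQ(X)$ is not countably quantifier-free saturated.
\end{proposition}

\begin{proof}
Let $P$ be the dyadic solenoid. It is an indecomposable continuum, so it has distinct points $\alpha,\omega,p_1,p_2,\dots$, no two of which lie in a proper subcontinuum (\cite[Chapter~XI]{Na}). Take disjoint copies $P_{j,n}$ of $P$, for $1\leq n\leq j$. Identify $\omega\in P_{j,n}$ with $\alpha\in P_{j+1,n}$. For distinct $m,n\leq j$, identify $p_m\in P_{j,n}$ with $p_n\in P_{j,m}$. Let $X$ be the resulting space. The sets $Y_n=\bigcup_{j\geq n}P_{j,n}$ are strands, and no point lies in three of them. Hence Theorem~\ref{T.order} applies.

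Let $Y$ be a strand, and let $j$ be so large that $Y$ meets $K=\bigcup_{n\leq i<j}P_{i,n}$. We claim that $Y$ contains some $P_{j,n}$. If not, then each component of $Y\cap P_{j,n}$ contains at most one of the points $\alpha,\omega,p_1,\dots,p_j$. So $Y\cap P_{j,n}$ has a relatively clopen subset $C_n$ that contains $\alpha$, if this point is in $Y$, and contains none of the others. Then $(Y\cap K)\cup\bigcup_nC_n$ is a nonempty compact open subset of $Y$, which is impossible. Since the sets $P_{j,n}$, for fixed $j$, intersect pairwise, so do all strands.
\end{proof}

The conclusion of Theorem~\ref{T.coeff} cannot be strengthened to a failure of quantifier-free saturation. The algebra below is modelled on R{\o}rdam's inductive limit of cones (\cite{Ro}).

\begin{proposition}\label{P.path}
There is a separable, unital, infinite-dimensional \cstar-algebra $A$ such that $\cQ([0,\infty),A)$ is countably quantifier-free saturated.
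\end{proposition}

\begin{proof}
Let $A_n=\{f\in C([0,1],M_{n!})\mid f(0)\in\bbC1\}$, and for $r\in[0,1]$ put $\phi_r(f)(s)=f(rs)$. Let $A$ be the limit of the embeddings
\[
\iota_n\colon A_n\to A_{n+1},\qquad\iota_n(f)=\diag(\phi_0(f),\phi_{1/n}(f),\dots,\phi_1(f)).
\]
These commute with every $\phi_r$, and evaluation at $0$ defines a character $\psi$ of $A$. Fix $\omega\in\beta[0,\infty)\setminus[0,\infty)$. We verify the hypothesis of Lemma~\ref{L.glue} for the single character $f\mapsto\lim_{t\to\omega}\psi(f(t))$.

Given $\mathcal P$, $x$, $x'$, and $K$ as in that lemma, choose $T$ to the right of $K$ with $|\psi(x(T)-x'(T))|<\e$. Write $b=x(T)$ and $b'=x'(T)$. Let $a$ be the tuple of values at $T$ of the coefficients of the polynomials. It suffices to join $b$ to $b'$ by a path of tuples of contractions $z$ satisfying
\[
\|P(a,z)\|\leq\max(\|P(a,b)\|,\|P(a,b')\|)+O(\e)\qquad(P\in\mathcal P),
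\]
where the implied constant depends only on $\mathcal P$. Indeed, $w$ can then run through this path, followed by the segment from $x'(T)$ to $x'(T')$, during a sufficiently short interval $[T,T']$.

After perturbations of size $O(\e)$, we may assume that $a,b,b'$ lie in some $A_n$ and that $\psi(b)=\psi(b')$. By increasing $n$, we may also assume that $\phi_{i/n}$ and $\phi_{(i+1)/n}$ differ by less than $\e$ on these tuples, for all $i<n$. For a word $q=(q_0,\dots,q_n)$ in the letters $b,b'$, let
\[
D_q=\diag(\phi_0(q_0),\phi_{1/n}(q_1),\dots,\phi_1(q_n)),
\]
a tuple in $A_{n+1}$. Then $\|P(\iota_n(a),D_q)\|\leq\max(\|P(a,b)\|,\|P(a,b')\|)$.

Changing $q_0$ does not change $D_q$. To exchange $q_i$ and $q_{i+1}$, conjugate by the scalar rotations in these two coordinates, through angles from $0$ to $\pi/2$. These conjugations move $\iota_n(a)$ by at most $2\e$. They take $D_q$ to within $\e$ of the tuple associated with the new word, which we then reach along a segment. The two operations lead from the constant word $b$ to the constant word $b'$, and this gives the required path.
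\end{proof}

Some hypothesis such as $\sigma$-compactness of $X$ is needed in Theorem~\ref{T.general}\eqref{g1}. It is also needed in \cite[Theorem~1]{FV}, where it is used in the proof although not stated. Consider
\[
X=\bigl([0,\omega_1]\times S^2\bigr)\setminus\{(\omega_1,\infty)\},
\]
where $S^2=\bbR^2\cup\{\infty\}$. This space has $\{\omega_1\}\times\bbR^2$ as a closed subspace. Every continuous map $[0,\omega_1)\to C(S^2)$ is eventually constant, so every bounded continuous function on $X$ extends to the deleted point. Hence $\cQ(X)\cong\bbC$, which is saturated.

Our methods say nothing about countable homogeneity, the other part of \cite[Question~6.2]{FV}. In the abelian case the following remains; by Proposition~\ref{P.qf}, its two versions have different answers.

\begin{question}
Which locally compact Polish spaces $X$ that are not locally connected have $\cQ(X)$ countably saturated? Which have $\cQ(X)$ countably quantifier-free saturated?
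\end{question}

\end{document}
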